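# An elementary proof that complex Monge–Ampère flows smooth initial data with zero Lelong numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tô proved that complex Monge–Ampère flows on a compact Hermitian manifold can be run from any quasi-plurisubharmonic function with zero Lelong numbers. We give a short proof of his theorem, including uniqueness, under weaker hypotheses. It uses no Kołodziej-type estimate, no Skoda integrability, no weak Monge–Ampère operator and no separate gradient estimate. The uniform bound comes from an explicit barrier, obtained by integrating the spherical means of the initial datum over the radius.

## 1. Introduction

Let $X$ be a compact complex manifold of dimension $n$, let $\Omega$ be a smooth volume form, and let $(\theta_t)_{0\le t\le T}$ be a smooth family of Hermitian forms. We take $dd^c=i\partial\bar\partial$; other conventions only rescale $\theta_t$ and $\Omega$. For a positive $(1,1)$-form $\alpha$ put
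$$\ell(\alpha)=\log(\alpha^n/\Omega).$$
This is increasing and concave in $\alpha$. Given a smooth function $F(t,x,s)$ on $[0,T]\times X\times\mathbb R$, consider the flow
$$\dot\varphi_t=\ell(\theta_t+dd^c\varphi_t)-F(t,x,\varphi_t).\tag{1}$$

A *solution on an interval $I$* is a smooth function on $I\times X$ satisfying $\theta_t+dd^c\varphi_t>0$ and (1). A *solution from $\varphi_0$* is a solution on $(0,T]$ with $\varphi_t\to\varphi_0$ in $L^1(X)$ as $t\to0$. The Lelong number of a quasi-psh function $\phi$ at $x$ is $\liminf_{y\to x}\phi(y)/\log|y-x|$.

**Theorem.** *Assume $\partial_sF\ge0$. Let $\varphi_0$ be a $\theta_0$-psh function with zero Lelong number at every point.*

*(a) There is a solution from $\varphi_0$. If $\varphi_0$ is continuous, then $\varphi_t\to\varphi_0$ uniformly.*

*(b) The solution is unique if, for some constant $C$,*
$$\partial_tF\le C(1+|F|)\quad\text{on }[0,T]\times X\times(-\infty,0].\tag{U}$$

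This contains the main theorem of Tô's paper, [T2, Theorem A]. That theorem also assumes $\partial_tF$ bounded below in (a), and $\partial_tF$ bounded in (b). Stability follows in Section 7. We do not revisit the geometric applications in [T2].

### Previous proofs

Smoothing of continuous initial data goes back to Song–Tian [ST] and Székelyhidi–Tosatti [SzT]; see Nie [N] for the Chern–Ricci flow. On Kähler manifolds, Guedj–Zeriahi [GZ] treated zero Lelong numbers, Di Nezza–Lu [DL] proved uniqueness, and Tô [T1] allowed a general $F$.

The Hermitian proof in [T2] uses:

- the uniform version of Skoda's integrability theorem;
- a weak solution of an auxiliary Monge–Ampère equation with $L^p$ density;
- the $L^\infty$ estimate of Dinew–Kołodziej;
- four further estimates, for $\dot\varphi$ from above, $\dot\varphi$ from below, the gradient and the Laplacian, the last two in special coordinates due to Guan–Li.

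For uniqueness it refers to [T1].

Later work treats more singular data than we do, for $F$ independent of $s$. Dang [Da] obtains the uniform estimate by the envelope method of Guedj–Lu [GL], which rests on Bedford–Taylor theory, together with Skoda's theorem. Di Nezza–Guedj–Lu [DGL] use the lower bound of [GZ]. Every proof I know passes through exponential integrability and an $L^p$-to-$L^\infty$ estimate for the Monge–Ampère operator.

### What is new

1. **An explicit barrier** (Lemma 1) replaces the first three items above. A form that dominates a fixed metric has large determinant as soon as it has large trace. So we need only solve a linear differential inequality, and spherical means do this.
2. **One test function** (Lemma 3) replaces the four estimates. It combines known devices, credited in Section 4.
3. **Uniqueness** follows from the same barrier, under the weaker condition (U).

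### Tools

Besides elementary properties of means of psh functions, we use the following standard results.

- **Regularization** [De, BK]. Every $\theta_0$-psh function is a decreasing limit of smooth $\theta_0$-psh functions.
- **Hartogs' lemma.** Let $v_j,v$ be $\alpha$-psh for a fixed Hermitian form $\alpha$, with $v_j\to v$ in $L^1$. Then $\limsup_j\sup_X(v_j-f)\le\sup_X(v-f)$ for every continuous $f$.
- **Uniformly parabolic theory** [L]. We use short-time existence from smooth data, and the interior Krylov–Safonov and Schauder estimates for linear equations.
- **The Evans–Krylov estimate**, in the form [TWWY, Theorem 1.1]. Let $\omega$ be Hermitian, and let $v\in C^2(X)$ satisfy $\chi+dd^cv>0$ and $(\chi+dd^cv)^n=e^f\omega^n$. Then bounds for $|v|$, for $\Delta_\omega v$ and for Hölder norms of $\chi$ and $f$ give a $C^{2,\alpha}$ bound for $v$, for some $\alpha>0$.

Throughout, $\partial_sF\ge0$. We fix a Hermitian form $\omega$ and $0<\tau_0\le\min(1,T/2)$ such that $\theta_t\ge2\omega$ and $\tau_0\dot\theta_t\ge-\omega$ for all $t$. Thus
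$$\theta_{a+t}\ge\theta_a-\tfrac t\tau\,\omega\qquad(t\ge0,\ 0<\tau\le\tau_0).\tag{2}$$
All constants may depend on $X,\omega,\theta,\Omega,F,T$.

## 2. The key lemma

**Lemma 1.** *Let $\phi_j\le0$ be smooth functions with $dd^c\phi_j\ge-A\omega$ for a fixed $A$. Suppose they converge in $L^1$ to a quasi-psh function $\phi$ with zero Lelong numbers. Then for every $\tau>0$ there are smooth functions $u_j$ and a constant $C$, independent of $j$, such that*
$$0\le u_j\le1,\qquad\omega+dd^cu_j>0,\qquad\ell(\omega+dd^cu_j)\ge-\phi_j/\tau-C.$$

*Proof.* Take finitely many charts, each containing the closed ball $\bar B_4\subset\mathbb C^n$, whose unit balls cover $X$. In one chart put $v_j=\phi_j+A'(|z|^2-16)$, and define $v$ from $\phi$ in the same way. For $A'$ large these functions are psh and nonpositive on $B_4$. For $x\in\bar B_2$ and $r\le1$, let $M_j(x,r)$ be the mean of $v_j$ over the sphere of centre $x$ and radius $r$.

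*Step 1. There is $K$, independent of $j,x,r$, such that*
$$M_j(x,r)\ge\tau\log r-K.\tag{3}$$
Let $m_j(x,r)\le M_j(x,r)$ and $m(x,r)$ be the means of $v_j$ and $v$ over the ball $B(x,r)$. They are nonpositive, continuous in $x$, and nondecreasing and convex in $\log r$. Hence their quotients by $\log r$ are nonnegative and decrease as $r\downarrow0$.

If $|y-x|=r$ is small, then $v(y)\le m(y,2r)\le4^{-n}m(x,r)$. Since the Lelong number at $x$ vanishes, $m(x,r)/\log r\downarrow0$. By Dini's theorem there is $\rho\in(0,1)$ with $m(\cdot,\rho)>\tau\log\rho$ on $\bar B_2$.

As $m_j(\cdot,\rho)\to m(\cdot,\rho)$ uniformly, the same inequality holds for $m_j$ when $j$ is large. For these $j$ we get $m_j(x,r)\ge\tau\log\min(r,\rho)$. The finitely many other $v_j$ are bounded, so (3) follows.

*Step 2. Integrate over the radius.* Write $M=M_j$ and set
$$w(x)=\int_0^1M(x,r)\,dr.$$
This is an average of translates of $v_j$, so it is smooth and psh on $B_2$. By (3), $-\tau-K\le w\le0$.

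Spherical means in $\mathbb R^{2n}$ satisfy $\Delta_xM=M_{rr}+\frac{2n-1}rM_r$ and $M_r(x,0)=0$. Here also $M_r\ge0$. So for every $R\in(0,1]$,
$$\Delta w(x)=M_r(x,1)+(2n-1)\int_0^1\frac{M_r(x,r)}r\,dr\ \ge\ \frac{M(x,R)-v_j(x)}R.$$
Define $R>0$ by $\tau\log R-K=v_j(x)+1$. If $R\le1$, then (3) gives $\Delta w(x)\ge1/R$. Otherwise $1\ge1/R$. In both cases, since $v_j\le\phi_j$,
$$1+\Delta w\ge e^{-(K+1)/\tau}e^{-\phi_j/\tau}.\tag{4}$$

*Step 3. Glue.* Take $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. With $\xi=\chi\,\partial w+2\,\partial\chi$,
$$\begin{aligned}dd^c(\chi^2e^w)&=e^w\big(\chi^2dd^cw+i\xi\wedge\bar\xi-2i\,\partial\chi\wedge\bar\partial\chi+2\chi\,dd^c\chi\big)\\&\ge e^{-\tau-K}\chi^2dd^cw-C\omega.\end{aligned}$$
Put $u_j=\kappa\sum\chi^2e^w$, summing over the charts. For a small $\kappa>0$ independent of $j$, we have $0\le u_j\le1$ and
$$\omega+dd^cu_j\ge\tfrac12\omega+c\sum\chi^2dd^cw,$$
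with $c>0$ independent of $j$. All eigenvalues of $\omega+dd^cu_j$ with respect to $\omega$ are therefore at least $1/2$. By (4) the largest is at least $c'e^{-\phi_j/\tau}$. Their product is at least $2^{1-n}c'e^{-\phi_j/\tau}$. ∎

The pointwise choice of $R$ is in the spirit of Hedberg's inequality [H]. The gluing by $\chi^2e^w$ follows Demailly [De].

## 3. The maximum principle

**Lemma 2.** *Let $\psi$ be a solution on $[a,a']$.*

*(i) Let $v$ be continuous on $[a,a']\times X$, and smooth with $\theta_t+dd^cv_t>0$ for $t>a$. Suppose that $v_a\le\psi_a$ and that*
$$\dot v\le\ell(\theta_t+dd^cv)-F(t,x,\psi)\quad\text{wherever }v>\psi.$$
*Then $v\le\psi$. In particular, if $\varphi$ is another solution, then $\max_X(\varphi_t-\psi_t)_+$ is nonincreasing.*

*(ii) For each $f\in C^\infty(X)$ there is $C_f$, independent of $\psi,a,a'$, such that*
$$\max_X(\psi_t-f)_+\le\max_X(\psi_a-f)_++C_f(t-a).$$
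*Likewise $\max_X(-\psi_t)_+\le\max_X(-\psi_a)_++C(t-a)$.*

*Proof.* (i) Otherwise, for small $\eta>0$, the function $v-\psi-\eta(t-a)$ has a positive maximum at a point with $t>a$. There $v>\psi$, $dd^cv\le dd^c\psi$ and $\dot v>\dot\psi$, contradicting the hypothesis. For the last assertion take $v=\varphi-c$ with $c\ge0$ constant, and use $\partial_sF\ge0$.

(ii) At a positive maximum of $\psi-f-C_f(t-a)$ with $t>a$, we have
$$C_f\le\dot\psi\le\ell(\theta_t+dd^cf)-F(t,x,f).$$
At a negative minimum of $\psi+C(t-a)$ with $t>a$, we have $-C\ge\dot\psi\ge\ell(\theta_t)-F(t,x,0)$. Both are impossible for large constants. ∎

## 4. Estimates for bounded solutions

**Lemma 3.** *Let $\psi$ be a solution on $[a,a']$ with $|\psi|\le K$, and put $g=\theta_t+dd^c\psi_t$. For $\eta>0$ and $k\in\mathbb N$ there is $C=C(K,\eta,k)$ such that $C^{-1}\omega\le g\le C\omega$ and $\|\psi\|_{C^k}\le C$ on $[a+\eta,a']\times X$.*

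We maximize over directions, as in Pogorelov's estimate, and use a time weight as in [ST, SzT]. A convex function of $\psi$ absorbs the torsion, a trick of Phong–Sturm used in [TW]. It also absorbs the gradient term coming from $F$, as in the elliptic estimate of [BLZ].

*Proof.* Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $g$ with respect to $\omega$. By (1),
$$\dot\psi=\sum\log\lambda_i+O(1).\tag{5}$$
Put $\sigma=t-a$ and
$$Z=\max(\log\lambda_1,-\dot\psi),\qquad Q=\sigma Z+\gamma(\psi),\qquad\gamma(s)=A(K+1-s)^2,$$
with $A\ge1$ to be chosen. Then $p:=-\gamma'(\psi)$ lies in $[2A,A_1]$, where $A_1=2A(2K+1)$. Until $A$ is chosen, $C$ and $O(1)$ are independent of $A$.

We bound $\sigma Z$ at a maximum point of $Q$. We may assume that $\sigma>0$ and $Z\ge\log A_1>0$ there. By a linear change of coordinates in a chart from a fixed finite atlas, arrange that $\omega_{i\bar j}=\delta_{ij}$ and $g_{i\bar j}=\lambda_i\delta_{ij}$ at this point. Write
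$$L=\partial_t-g^{i\bar j}\partial_i\partial_{\bar j},\qquad S=\sum\frac1{\lambda_i},\qquad G=\sum\frac{|\psi_i|^2}{\lambda_i}.$$
Both $-\dot\psi$ and $\log(g_{1\bar1}/\omega_{1\bar1})$ are smooth and at most $Z$ nearby. One of them, call it $\zeta$, equals $Z$ at the point. So $\sigma\zeta+\gamma(\psi)$ has a local maximum there, and
$$0\le Z+\sigma L\zeta+L\gamma(\psi).\tag{6}$$
We claim that
$$\sigma L\zeta\le C(1+S+G).\tag{7}$$

*Case $\zeta=-\dot\psi$.* Here $\dot\psi<0$. Differentiating (1) in $t$ gives
$$L\zeta=-\operatorname{tr}_g\dot\theta+\partial_tF+\dot\psi\,\partial_sF\le C(1+S).$$

*Case $\zeta=\log(g_{1\bar1}/\omega_{1\bar1})$.* Here $\lambda_1\ge A_1\ge1$. Applying $\partial_1\partial_{\bar1}$ to (1) gives
$$\dot g_{1\bar1}\le\sum_i\frac{\partial_1\partial_{\bar1}g_{i\bar i}}{\lambda_i}-\sum_{i,j}\frac{|\partial_1g_{i\bar j}|^2}{\lambda_i\lambda_j}+C(\lambda_1+|\psi_1|^2).$$
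Since $g_{i\bar j}=\theta_{i\bar j}+\psi_{i\bar j}$, we have
$$\partial_1\partial_{\bar1}g_{i\bar i}=\partial_i\partial_{\bar i}g_{1\bar1}+O(1),\qquad\partial_1g_{i\bar1}=\partial_ig_{1\bar1}+O(1).$$
Keep only the terms $j=1$ of the double sum. For $w=\log g_{1\bar1}$ we obtain
$$\begin{aligned}Lw&\le C(1+S+G)+\sum_i\frac{|w_i|^2-|w_i+O(1/\lambda_1)|^2}{\lambda_i}\\&\le C(1+S+G)+C\sum_i\frac{|w_i|}{\lambda_1\lambda_i}.\end{aligned}$$
At the maximum, $\sigma w_i=p\psi_i+O(1)$. Since $p\le\lambda_1$, this gives $\sigma|w_i|/\lambda_1\le|\psi_i|+C$. Together with $|L\log\omega_{1\bar1}|\le CS$, this proves (7).

Next, $L\psi=\dot\psi-n+\operatorname{tr}_g\theta_t\ge\dot\psi-n+S$, so
$$L\gamma(\psi)=-pL\psi-2AG\le-p\dot\psi+nA_1-2A(S+G).$$
Also $Z\le\log^+\lambda_1+S+C$ by (5). Insert these bounds and (7) in (6), and fix $A$ large. Using (5) again, we get
$$S+p\sum\log\lambda_i-\log^+\lambda_1\le C.$$
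Since $2\le p\le A_1$, it follows that
$$\sum_i\Big(\log^+\lambda_i+\frac1{\lambda_i}-A_1\log^+\frac1{\lambda_i}\Big)\le C.$$
Each summand is bounded below, and tends to $+\infty$ as $\lambda_i\to0$ or $\infty$. So every $\log\lambda_i$ is bounded at the maximum point, and hence so is $Z$. Therefore $Q\le C$, and $Z\le C/\sigma$ everywhere. By (5), $\dot\psi$ is bounded and $C^{-1}\omega\le g\le C\omega$ for $\sigma\ge\eta/2$.

The rest is the usual bootstrap. The operator $L$ is now uniformly parabolic and $L\dot\psi$ is bounded, so Krylov–Safonov gives an interior Hölder bound for $\dot\psi$. As $\Delta_\omega\psi$ is bounded, $\psi_t$ is bounded in $C^1(X)$. The Evans–Krylov estimate, applied to $g^n=e^{\dot\psi+F}\Omega$ at each time, bounds $\psi_t$ in $C^{2,\alpha}(X)$. Interpolating with the bound on $\dot\psi$ shows that $g$ is also uniformly Hölder in $t$. Differentiating (1) and applying the Schauder estimates gives all higher bounds. ∎

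By short-time existence, Lemma 2(ii) and Lemma 3, *every smooth strictly $\theta_0$-psh function is the initial value of a solution on $[0,T]$.*

## 5. Existence

**Normalization.** In each argument below the initial values converge in $L^1$. By Hartogs' lemma and Lemma 2(ii), the solutions involved have a common upper bound. Subtract a constant from the unknown, translating the variable $s$ accordingly. Then subtract a constant from $F$, rescaling $\Omega$ accordingly. In this way we may assume that
$$\text{all solutions and initial values are}\le-1,\qquad F\le-1\ \text{ for }s\le0.\tag{8}$$
These changes preserve (U), which now gives $\partial_tF\le C_1|F|$ for $s\le0$.

**The barrier.** Let $0<\tau\le\tau_0$, and let $\phi_j,u_j$ be as in Lemma 1. Suppose that $\phi_j$ is $\theta_a$-psh, where $a$ may depend on $j$. Following the ansatz of [GZ, Lemma 2.9], put for $0\le t\le\tau$
$$b_t=\big(1-\tfrac t\tau\big)\phi_j+\tfrac t\tau u_j+n(t\log t-t)-Nt,\qquad\beta_t=\theta_a-\tfrac t\tau\omega+dd^cb_t.$$
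Since $\theta_a\ge2\omega$, we have $\beta_t\ge\frac t\tau(\omega+dd^cu_j)>0$ for $t>0$. Lemma 1 gives $\ell(\beta_t)\ge n\log t-\phi_j/\tau-C$, while $\dot b_t=(u_j-\phi_j)/\tau+n\log t-N$. So for $N$ large, independent of $j$,
$$\dot b_t\le\ell(\beta_t),\qquad\big(1-\tfrac t\tau\big)\phi_j-C_\tau\sqrt t\le b_t\le\big(1-\tfrac t\tau\big)\phi_j,\tag{9}$$
with $C_\tau$ independent of $j$.

**Proposition 4.** *Let $\varphi_0$ be as in the Theorem. Let $\psi^j$ be solutions on $[a_j,T]$, where $a_j\to0$ and $\psi^j_{a_j}\to\varphi_0$ in $L^1$. Then a subsequence converges in $C^\infty_{\rm loc}((0,T]\times X)$ to a solution $\psi$ from $\varphi_0$. For every $\tau\in(0,\tau_0]$ and every smooth $f\ge\varphi_0$,*
$$\big(1-\tfrac t\tau\big)\varphi_0-C_\tau\sqrt t\le\psi_t\le f+C_ft\qquad(0<t\le\tau).\tag{10}$$
*If $\varphi_0$ is continuous, then $\psi_t\to\varphi_0$ uniformly.*

*Proof.* Form the barrier with $\phi_j=\psi^j_{a_j}$ and $a=a_j$, for $j$ so large that $a_j\le\tau$. By (2), $\theta_{a_j+t}+dd^cb_t\ge\beta_t$. So (8), (9) and Lemma 2(i) give
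$$\psi^j_{a_j+t}\ge b_t\ge\big(1-\tfrac t\tau\big)\phi_j-C_\tau\sqrt t\qquad(0\le t\le\tau).\tag{11}$$
At $t=\tau$ the term $\phi_j$ disappears, and $\psi^j_{a_j+\tau}\ge-C_\tau$. By Lemma 2(ii), the $\psi^j$ are uniformly bounded on $[2\tau,T]$. Since $\tau$ is arbitrary, Lemma 3 and Arzelà–Ascoli give a subsequence converging smoothly to a solution $\psi$ on $(0,T]$.

Passing to the limit in (11) gives the lower bound in (10) almost everywhere. It then holds everywhere, because $\varphi_0$ is the pointwise limit of its means over small balls. The upper bound follows from Lemma 2(ii), since $\max_X(\phi_j-f)_+\to0$ by Hartogs' lemma.

As $\varphi_0\le0$, (10) implies $\varphi_0-C\sqrt t\le\psi_t\le f+C_ft$. Let $f$ run through smooth functions decreasing to $\varphi_0$. This shows that $\psi_t\to\varphi_0$ in $L^1$, and uniformly if $\varphi_0$ is continuous. ∎

**Proof of Theorem (a).** Take smooth $\theta_0$-psh functions $\phi_j\downarrow\varphi_0$. The functions $(1-1/j)\phi_j$ are strictly $\theta_0$-psh and converge to $\varphi_0$ in $L^1$. Apply Proposition 4, with $a_j=0$, to the solutions starting from them. ∎

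## 6. Uniqueness

As in [DL], we compare one solution with a time translate of the other. The translation changes $\theta_t$ and $F$. We compensate by mixing in a small multiple of the barrier.

**Proof of Theorem (b).** Let $\varphi,\psi$ be solutions from $\varphi_0$, normalized by (8). Proposition 4, applied with $\psi^j=\psi$ and $a_j\downarrow0$, shows that $\psi$ satisfies (10).

Put $\tau=\tau_0$ and fix $\delta\in(0,1)$. Let $h\in(0,\tau)$ be so small that $\varepsilon=\delta h$ satisfies $e^{-C_1\varepsilon}\ge1-\delta$. For $s\le0$ the function $e^{C_1t}F$ is negative and nonincreasing in $t$. Hence
$$F(t+\varepsilon,x,s)\le(1-\delta)F(t,x,s)\qquad(s\le0).\tag{12}$$
Set $\Psi_t=\psi_{t+\varepsilon}+c$, where $c=C_{\delta\tau}\sqrt\varepsilon+\varepsilon$. Applying (10) at time $\varepsilon$, with $\delta\tau$ in place of $\tau$, gives
$$\Psi_0\ge\big(1-\tfrac h\tau\big)\varphi_0+\varepsilon\ge\varphi_0+\varepsilon.\tag{13}$$

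*Step 1. The barrier lies below $\Psi$.* Take smooth nonpositive $\theta_0$-psh functions $\phi_j\downarrow\varphi_0$, chosen independently of $h$ and $\delta$. By (13) and Hartogs' lemma, $(1-h/\tau)\phi_j\le\Psi_0$ for some $j$. Let $b$ be the barrier for this $\phi_j$, with $a=0$. Then $b_h\le\Psi_0$ by (9), and $\theta_{t+\varepsilon}+dd^cb_{t+h}\ge\beta_{t+h}$ by (2). Comparing $b_{t+h}-c$ with $\psi_{t+\varepsilon}$ by Lemma 2(i), we get
$$b_{t+h}\le\Psi_t\qquad(0\le t\le\tau-h).\tag{14}$$

*Step 2. So does $V_t=(1-\delta)\varphi_t+\delta b_{t+h}$.* Using (2) twice,
$$\theta_{t+\varepsilon}\ge\theta_t-\tfrac{\delta h}\tau\omega\ge(1-\delta)\theta_t+\delta\big(\theta_0-\tfrac{t+h}\tau\omega\big).$$
Hence $\theta_{t+\varepsilon}+dd^cV_t\ge(1-\delta)(\theta_t+dd^c\varphi_t)+\delta\beta_{t+h}>0$. By the concavity of $\ell$, (1) and (9),
$$\ell(\theta_{t+\varepsilon}+dd^cV_t)\ge\dot V_t+(1-\delta)F(t,x,\varphi_t).$$
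At a point where $V_t>\Psi_t$, (14) forces $\varphi_t>\Psi_t>\psi_{t+\varepsilon}$. There $\partial_sF\ge0$ and (12) give
$$\dot V_t\le\ell(\theta_{t+\varepsilon}+dd^cV_t)-F(t+\varepsilon,x,\psi_{t+\varepsilon}).$$
For all small $a>0$ we have $\varphi_a\le\Psi_a$, by (13) and Hartogs' lemma. Then $V_a\le\Psi_a$ by (14). Comparing $V_t-c$ with $\psi_{t+\varepsilon}$ from time $a$ by Lemma 2(i), we obtain $V_t\le\Psi_t$ for $0<t\le\tau-h$.

*Step 3. Pass to the limit.* By (9), $b\ge\varphi_0-C$ with $C$ independent of $j,h,\delta$. Thus
$$\psi_{t+\varepsilon}+c\ge(1-\delta)\varphi_t+\delta(\varphi_0-C).$$
Let $h\to0$, so that $\varepsilon,c\to0$, and then let $\delta\to0$. For $0<t<\tau$ we get $\psi_t\ge\varphi_t$ wherever $\varphi_0$ is finite, hence everywhere by continuity. Lemma 2(i) extends this to $(0,T]$. Exchanging $\varphi$ and $\psi$ gives $\varphi=\psi$. ∎

## 7. Stability

We also recover the stability theorem [T2, Theorem B]. In (ii) we record the dependence of the constant on the size of the data, which is not mentioned there.

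**Corollary 5.** *Assume $\partial_sF\ge0$ and (U), and fix $\eta\in(0,T)$.*

*(i) Let $\varphi_{0,j},\varphi_0$ be $\theta_0$-psh with zero Lelong numbers, and suppose $\varphi_{0,j}\to\varphi_0$ in $L^1$. Then the corresponding solutions satisfy $\varphi^j\to\varphi$ in $C^\infty([\eta,T]\times X)$.*

*(ii) If $\varphi_0,\psi_0$ are continuous and $\theta_0$-psh with $|\varphi_0|,|\psi_0|\le K$, then the corresponding solutions satisfy*
$$\|\varphi-\psi\|_{C^k([\eta,T]\times X)}\le C(k,\eta,K)\,\|\varphi_0-\psi_0\|_{L^\infty}.$$

*Proof.* (i) Choose $a_j\in(0,1/j)$ with $\|\varphi^j_{a_j}-\varphi_{0,j}\|_{L^1}\le1/j$. By Proposition 4, every subsequence of $(\varphi^j)$ has a further subsequence converging smoothly to a solution from $\varphi_0$. By uniqueness, this solution is $\varphi$.

(ii) Lemma 2(i) and uniform convergence at $t=0$ give $|\varphi-\psi|\le\|\varphi_0-\psi_0\|_{L^\infty}$. Subtracting the two equations shows that $\varphi-\psi$ solves a homogeneous linear parabolic equation. By Lemmas 2(ii) and 3, its ellipticity constants and all derivatives of its coefficients are controlled on $[\eta/2,T]\times X$ in terms of $K$ and $\eta$. The Schauder estimates conclude the proof. ∎
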